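\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathcal K}
\newcommand{\Lin}{\mathcal L}
\newcommand{\CI}[1]{\langle\mathcal{CI}_{#1}\rangle}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\Sym}{Sym}

\title[Partitions of unity and the Baum--Connes conjecture]{Symmetric partitions of unity, finite wreath products,\\ and the Baum--Connes conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

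\begin{abstract}
Nishikawa and Petrosyan deduced from the work of Lafforgue that finite wreath products of hyperbolic groups satisfy the Baum--Connes conjecture with coefficients. We give a short proof of this theorem, and of the general theorem on gamma elements behind it, for locally compact groups.

Their symmetric version of Kasparov's technical theorem is replaced by an explicit partition of unity, obtained by applying the Leibniz rule to a tensor power of one approximate unit. Their construction of completely positive sections is replaced by the observation that a tensor power of a mapping cone is an iterated mapping cone.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In 1982, Baum and Connes proposed a topological description of the $K$-theory of reduced group $C^*$-algebras. The version with coefficients (BCC) \cite{BCH94} asks that the assembly map
\[
K^{\mathrm{top}}_*(G;A)\longrightarrow K_*(A\rtimes_rG)
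\]
be bijective for every separable $G$-$C^*$-algebra $A$. It fails in general \cite{HLS02}, but it holds for a-T-menable groups by Higson--Kasparov \cite{HK01} and for hyperbolic groups by Lafforgue \cite{Laf12}.

The classical permanence theorems \cite{CE01,Oyo01} do not carry the BCC from a group to its finite extensions. For this reason Nishikawa and Petrosyan \cite{NP25} considered a stronger property, modelled on the Farrell--Jones conjecture. A countable group $G$ satisfies the \emph{BCC with finite wreath products} if $G\wr F$ satisfies the BCC whenever $F$ is finite. This property passes to arbitrary extensions. See \cite{LP26,WWZZ26} for later work on it and on related permanence questions.

\subsection{Hyperbolic groups and gamma elements}
Throughout, locally compact groups are second countable. If a compact group $F$ acts continuously on a finite set $\Omega$, we write $G\wr_\Omega F=G^\Omega\rtimes F$. Our purpose is to give a simpler proof of the following result, \cite[Theorems C and 5.2]{NP25}.

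\begin{introtheorem}[Theorem \ref{thm:hyp}]\label{A}
Let a locally compact group $G$ act continuously, properly and isometrically on a hyperbolic metric space that is weakly geodesic and uniformly locally finite. Then $G\wr_\Omega F$ satisfies the BCC for every compact group $F$ and finite $F$-set $\Omega$. In particular, hyperbolic groups satisfy the BCC with finite wreath products.
\end{introtheorem}

The case $G\wr_\Omega F=G$ is Lafforgue's theorem and, as in \cite{NP25}, we take his results as given. The passage to wreath products is the content of the next statement, \cite[Theorem D]{NP25}. The terminology is recalled in Section \ref{sec:hyp}.

\begin{introtheorem}[Theorem \ref{thm:gamma}]\label{B}
If a locally compact group $G$ has a gamma element $\gamma_G$ in the sense of Meyer and Nest, then so does $W=G\wr_\Omega F$, for $F$ compact and $\Omega$ finite. If moreover $\gamma_G=1$ in $KK_{G,\ell}(\C,\C)$ for a length function $\ell$, then $\gamma_W=1$ in $KK_{W,\tilde\ell}(\C,\C)$, where $\tilde\ell((g_\omega),f)=\sum_\omega\ell(g_\omega)$.
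\end{introtheorem}

For completeness we also include the main application, \cite[Theorem B]{NP25}. Its deduction from Theorem \ref{A} is that of \cite{NP25}, which follows Antol\'in--Coulon--Gandini \cite{ACG18}.

\begin{introtheorem}[Theorem \ref{thm:rel}]\label{Cthm}
A countable group satisfies the BCC with finite wreath products if it is hyperbolic relative to finitely many residually finite subgroups that satisfy it.
\end{introtheorem}

No result of \cite{NP25} is used in the proofs. The excision sequence for Cohen--Lyndon triples in that paper is independent of these theorems and is not discussed here.

\subsection{The method and earlier work}
We keep the plan of \cite{NP25}: raise Kasparov cycles to the $n$-th tensor power, equivariantly for permutations, and show that the power of a gamma element is a gamma element. The three technical steps of that plan are replaced as follows.

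\smallskip
(1) The power of a cycle requires a symmetric partition of unity by operators that commute modulo compacts. In \cite[Theorems 5.11 and 5.21]{NP25} it comes from an interlaced induction on approximate units for the factors and for their tensor product, subject to eleven conditions. We take one path $(u_t)_{t\ge0}$ of commuting approximate units, with $u_0=0$, and write
\[
1=\int_0^\infty\frac{d}{dt}\,u_t^{\otimes n}\,dt
=\sum_{i=1}^n\int_0^\infty u_t^{\otimes(i-1)}\otimes\dot u_t\otimes u_t^{\otimes(n-i)}\,dt .
\]
The $n$ summands form the required partition. They are visibly symmetric, and they commute exactly.

(2) Tensor powers must preserve the subcategory generated by compactly induced algebras. For this, \cite[Proposition 5.18]{NP25} constructs equivariant contractive completely positive sections for a filtration by ideals that goes back to Izumi \cite{Izu19}. We show that the power of a mapping cone is an iterated mapping cone (Lemma \ref{lem:cone}), so no sections are needed.

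(3) The restriction to compact subgroups is computed in \cite{NP25} one element at a time, using character theory. We conjugate a whole compact subgroup into standard position, by the cocycle computation of Krasner--Kaloujnine \cite{KK51}.

\smallskip
Several ingredients are borrowed. The shape of the operator \eqref{eq:power}, the use of Meyer's theorem in Corollary \ref{cor:functor}, the description of a tensor power by compatible functions on faces, and the class $\mathcal C$ in Proposition \ref{prop:CI} come from \cite{NP25}. Lemma \ref{lem:unit} is the standard convexity argument for quasicentral approximate units \cite{Arv77,AP77,Kas88}, which also underlies Higson's proof of the technical theorem \cite{Hig87}. The idea of preparing each factor separately, with a commutative approximate unit, is that of Baaj and Julg \cite{BJ83}, whose unbounded cycles make exterior products explicit. Our formula can be seen as a bounded counterpart that applies unchanged to non-unitary actions. For tensor powers in other settings, see \cite{CEKN,Ali26}.

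\section{The BCC for wreath products of hyperbolic groups}\label{sec:hyp}

In this section we recall the results that we quote and reduce the following theorem to a statement about gamma elements.

\begin{theorem}\label{thm:hyp}
Let a locally compact group $G$ act continuously, properly and isometrically on a weakly geodesic, uniformly locally finite hyperbolic metric space. Then $G\wr_\Omega F$ satisfies the BCC for every compact group $F$ and finite $F$-set $\Omega$.
\end{theorem}

\subsection{Cycles}
Coefficient algebras are separable and ungraded, and their tensor products are minimal. Hilbert modules are graded and countably generated. A \emph{length function} is a continuous map $\ell\colon G\to[0,\infty)$ with $\ell(g^{-1})=\ell(g)$ and $\ell(gg')\le\ell(g)+\ell(g')$.

A \emph{cycle} $(E,T)$ consists of a Hilbert $B$-module $E$ with an even action of $G$, an equivariant representation of $A$ by even operators, and an odd $T\in\Lin(E)$ such that, for every $a\in A$,
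\begin{equation}\label{eq:cycle}
[T,a],\ a(T^2-1)\in\K(E),\qquad \big(g\mapsto a(g(T)-T)\big)\in C(G,\K(E)).
\end{equation}
Here $g(T)$ is the conjugate of $T$ by $g$, and continuity is in norm. We treat two kinds of cycles simultaneously.
\begin{itemize}
\item \emph{Kasparov cycles} \cite{Kas88}. Here $A$ and $B$ are $G$-$C^*$-algebras, $E$ is a $G$-equivariant Hilbert module, and also $a(T-T^*)\in\K(E)$.
\item \emph{Lafforgue cycles} for $\ell$ \cite[\S1]{Laf12}. Here $A=\C$, and $B$ is $\C$ or $C[0,1]$ with the trivial action. The group acts by operators $\pi(g)\in\Lin(E)$ with $\|\pi(g)\|\le e^{\ell(g)}$, and $\pi(g)$, $\pi(g)^*$ are strongly continuous in $g$.
\end{itemize}
A homotopy is a cycle over $B[0,1]$. Homotopy classes form the groups $KK_G(A,B)$ and $KK_{G,\ell}(\C,\C)$, and there is a forgetful map $KK_G(\C,\C)\to KK_{G,\ell}(\C,\C)$. For both kinds of cycles, $G$ acts on $\Lin(E)$ by algebra automorphisms that are uniformly bounded on compact subsets of $G$, and the action on $\K(E)$ is point-norm continuous.

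\subsection{Gamma elements}
We write composition in the category $KK_G$ from right to left. By Meyer's description of this category (\cite[Theorem 6.5]{Mey00}, see also \cite[\S2.1]{MN06}):
\begin{itemize}
\item[(M)] Every morphism in $KK_G$ is a composite of equivariant $*$-homomorphisms and $KK_G$-inverses of such. It is also isomorphic, as an arrow, to a single equivariant $*$-homomorphism.
\end{itemize}

The following notions and facts are from \cite{MN06}. An algebra $\Ind_K^GB$ with $K\le G$ compact is \emph{compactly induced}. The class $\CI G$ is the smallest one containing these algebras that is closed under $KK_G$-equivalence, suspension, countable direct sums and mapping cones of equivariant $*$-homomorphisms. It contains all proper $G$-$C^*$-algebras \cite[\S7]{MN06}. A \emph{weak equivalence} is a morphism that is invertible in $KK_K$ for all compact $K\le G$. A \emph{Dirac morphism} is a weak equivalence $D\colon P\to\C$ with $P\in\CI G$. If $\eta\circ D=1_P$ for some $\eta\colon\C\to P$, then $\gamma_G=D\circ\eta$ is the \emph{gamma element}; it is independent of the choices.

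The assembly map for $A$ is isomorphic to the map
\[
K_*((P\otimes A)\rtimes_rG)\to K_*(A\rtimes_rG)
\]
induced by $D$ \cite[\S5]{MN06}. It is therefore bijective if $\gamma_G$ exists and acts as the identity on $K_*(A\rtimes_rG)$.

\subsection{Lafforgue's theorems and the reduction}
Let $G$ act continuously and isometrically on a metric space $(X,d)$, and put $\ell(g)=d(x_0,gx_0)$ for some $x_0\in X$. For $y\in KK_G(\C,\C)$, consider the condition
\begin{itemize}
\item[(L)] for each $s>0$ there is $C\ge0$ with $y=1$ in $KK_{G,s\ell+C}(\C,\C)$.
\end{itemize}

\begin{theorem}[Lafforgue]\label{thm:laff}\leavevmode
\begin{enumerate}
\item If $X$ has finite asymptotic dimension with linear control and $y$ satisfies {\rm(L)}, then $y$ acts as the identity on $K_*(A\rtimes_rG)$ for every $G$-$C^*$-algebra $A$ \cite[Th\'eor\`eme 2.3]{Laf10}.
\item If $X$ is hyperbolic, weakly geodesic and uniformly locally finite, and the action is proper, then $\gamma_G$ exists and satisfies {\rm(L)} \cite[Th\'eor\`eme 1.3]{Laf12}.
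\end{enumerate}
\end{theorem}

The element in (2) was constructed by Kasparov and Skandalis \cite{KS03}, and is a gamma element in the above sense by \cite[Theorem 8.2]{MN06}. About finite asymptotic dimension with linear control \cite[D\'efinition 2.1]{Laf10} we need only two facts: the spaces in (2) have it, and it passes to finite products \cite[Proposition 2.10 and the remark after Corollaire 2.12]{Laf10}.

\begin{theorem}\label{thm:gamma}
Let $G$ be locally compact, $F$ compact, $\Omega$ a finite $F$-set, and $W=G\wr_\Omega F$. If $G$ has a gamma element, then so does $W$. If moreover $\gamma_G=1$ in $KK_{G,\ell}(\C,\C)$ for a length function $\ell$, then $\gamma_W=1$ in $KK_{W,\tilde\ell}(\C,\C)$, where $\tilde\ell((g_\omega),f)=\sum_\omega\ell(g_\omega)$.
\end{theorem}

We prove this at the end of Section \ref{sec:dirac}. First we draw the consequences, beginning with \cite[Corollary E]{NP25}.

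\begin{corollary}\label{cor:asdim}
Suppose that $X$ has finite asymptotic dimension with linear control, and that $\gamma_G$ exists and satisfies {\rm(L)}. Then $W=G\wr_\Omega F$ satisfies the BCC.
\end{corollary}

\begin{proof}
The group $W$ acts isometrically on $X^\Omega$ with the sum metric, and the length function of the base point $(x_0)_{\omega\in\Omega}$ is $\tilde\ell$. Theorem \ref{thm:gamma}, applied to $s\ell+C$, gives $\gamma_W=1$ in $KK_{W,s\tilde\ell+|\Omega|C}(\C,\C)$. So $\gamma_W$ satisfies (L), and Theorem \ref{thm:laff}(1) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hyp}]
Combine Theorem \ref{thm:laff}(2) with Corollary \ref{cor:asdim}.
\end{proof}

\section{Tensor powers of cycles}\label{sec:power}

Fix $n\ge1$, and put $W_n=G^n\rtimes S_n$ and $\ell_n((g_i),\sigma)=\sum_i\ell(g_i)$. Let $(E,T)$ be a cycle of either kind. The graded exterior tensor power $E^{\otimes n}$ is a Hilbert $B^{\otimes n}$-module with a representation of $A^{\otimes n}$. The group $W_n$ acts on it, with $S_n$ permuting the factors by the Koszul sign rule. For $x\in\Lin(E)$, let $x^{(i)}$ be $x$ acting in the $i$-th factor of the graded tensor product. Then $\sigma(x^{(i)})=x^{(\sigma i)}$ for $\sigma\in S_n$, and $T^{(i)}T^{(j)}=-T^{(j)}T^{(i)}$ for $i\ne j$. We abbreviate $\K=\K(E^{\otimes n})$.

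\subsection{A symmetric partition of unity}
Choose an even, strictly positive contraction $h\in\K(E)$. Functional calculus in $h^{(1)},\dots,h^{(n)}$ is a nondegenerate $S_n$-equivariant $*$-homomorphism
\[
C_0((0,1]^n)\to\K,\qquad \psi_1\otimes\dots\otimes\psi_n\mapsto\psi_1(h)\otimes\dots\otimes\psi_n(h).
\]
It extends to $C_b((0,1]^n)\to\Lin(E^{\otimes n})$, and we denote the extension by $\psi\mapsto\psi[h]$.

\begin{definition}\label{def:partition}
A \emph{partition} for $(E,T,h)$ is a family of continuous functions $\varphi_1,\dots,\varphi_n\colon(0,1]^n\to[0,1]$ such that, with $N_i=\varphi_i[h]$,
\begin{enumerate}
\item[(a)] $\sum_i\varphi_i=1$, and $\varphi_{\sigma i}(\sigma r)=\varphi_i(r)$ for $\sigma\in S_n$;
\item[(b)] the function $r\mapsto r_i\varphi_i(r)$ lies in $C_0((0,1]^n)$;
\item[(c)] $[N_i,y^{(j)}]\in\K$ for all $j$ and all $y\in A\cup\{T\}$;
\item[(d)] $g\mapsto g(N_i)-N_i$ lies in $C(G^n,\K)$.
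\end{enumerate}
\end{definition}

Let $y_1=T$, and let $y_2,y_3,\dots$ be dense in the image of $A$. Let $Q_1\subset Q_2\subset\cdots$ be compact sets whose interiors cover $G$.

\begin{lemma}\label{lem:unit}
There are functions $0=u_0\le u_1\le\dots\le1$ in $C_0((0,1])$ such that, for $k\ge1$, we have $u_k=1$ on $[2^{-k},1]$ and
\[
\|[u_k(h),y_j]\|\le2^{-k}\quad(j\le k),\qquad
\|g(u_k(h))-u_k(h)\|\le2^{-k}\quad(g\in Q_k).
\]
\end{lemma}

\begin{proof}
Put $v_m(r)=\min(1,mr)$, so that $e_m=v_m(h)$ is an approximate unit of $\K(E)$. Fix $k$ and consider the bounded sequence
\[
z_m=\big([e_m,y_1],\dots,[e_m,y_k],\ g\mapsto g(e_m)-e_m\big)\in\K(E)^k\oplus C(Q_k,\K(E)).
\]
It tends to $0$ strictly. This is clear for the commutators. For the last entry, let $x\in\K(E)$. The set $\{g^{-1}(x):g\in Q_k\}$ is compact, so $g(e_m)x=g(e_m\,g^{-1}(x))\to x$ uniformly on $Q_k$, and likewise $x\,g(e_m)\to x$. A bounded, strictly null sequence in a $C^*$-algebra is weakly null. By the Hahn--Banach theorem, every tail of $(z_m)$ has a convex combination of norm at most $2^{-k}$. Take the tail beyond $2^k$ and beyond all indices used for $u_{k-1}$, and let $u_k$ be the corresponding combination of the $v_m$.
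\end{proof}

\begin{proposition}\label{prop:partition}
A partition for $(E,T,h)$ exists.
\end{proposition}

\begin{proof}
Extend $(u_k)$ to a path $(u_t)_{t\ge0}$ that is affine on each $[k,k+1]$, and set
\[
\varphi_i=\sum_{k\ge0}\varphi_{i,k},\qquad
\varphi_{i,k}(r)=\int_k^{k+1}\dot u_t(r_i)\prod_{j\ne i}u_t(r_j)\,dt .
\]
Here $\dot u_t=u_{k+1}-u_k$ for $k<t<k+1$. Each $\varphi_{i,k}$ lies in $C_0((0,1]^n)$, takes values in $[0,1]$, and vanishes where $r_i>2^{-k}$. So the sum is locally finite, and $\sum_kr_i\varphi_{i,k}$ converges uniformly, which gives (b). Symmetry is clear, and by the Leibniz rule
\[
\sum_i\varphi_i(r)=\int_0^\infty\frac d{dt}\prod_ju_t(r_j)\,dt=1 .
\]
This gives (a).

We have $N_i=\sum_kN_{i,k}$ strictly, where $N_{i,k}=\varphi_{i,k}[h]\in\K$. The operator $N_{i,k}$ is an average of tensor products of $n$ even contractions, each of which is the difference or a convex combination of $u_{k+1}(h)$ and $u_k(h)$. Lemma \ref{lem:unit} therefore gives, for $m\le k$ and $g\in Q_k^n$,
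\[
\|[N_{i,k},y_m^{(j)}]\|\le2^{1-k},\qquad
\|g(N_{i,k})-N_{i,k}\|\le(1+2^{1-k})^n-1 .
\]
Both bounds are summable in $k$. Thus $[N_i,y_m^{(j)}]$ is a norm-convergent sum of compact operators, and $g\mapsto g(N_i)-N_i$ is a locally uniformly convergent sum of elements of $C(G^n,\K)$. This proves (c) and (d).
\end{proof}

\subsection{The power map}
Given a partition, put $M_i=N_i^{1/2}$ and
\begin{equation}\label{eq:power}
\widetilde T=\sum_{i=1}^nT^{(i)}M_i .
\end{equation}
We call $(E^{\otimes n},\widetilde T)$ a \emph{power} of $(E,T)$.

\begin{lemma}\label{lem:cycle}
A power satisfies \eqref{eq:cycle} for $W_n$ and $A^{\otimes n}$. A power of a Kasparov cycle is a Kasparov cycle. A power of a Lafforgue cycle for $\ell$ is a Lafforgue cycle for $\ell_n$, after restriction to the diagonal of $[0,1]^n$ if $B=C[0,1]$.
\end{lemma}

\begin{proof}
The operators satisfying (c) and (d) form a norm-closed algebra, so the commuting operators $M_i$ satisfy (c) and (d). By (b), $h^{(i)}M_i\in\K$. Since $\K(E)h$ is dense in $\K(E)$, it follows that
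\begin{equation}\label{eq:kill}
x^{(i)}M_i\in\K\qquad\text{for all }x\in\K(E).
\end{equation}
Let $a=a_1\otimes\dots\otimes a_n$. Modulo $\K$, the anticommutation of the $T^{(i)}$ and the identity $\sum_iM_i^2=1$ give
\begin{gather*}
[\widetilde T,a]\equiv\sum_i[T^{(i)},a]M_i,\qquad
a(\widetilde T^2-1)\equiv\sum_ia\,(T^2-1)^{(i)}M_i^2,\\
a(\widetilde T-\widetilde T^*)\equiv\sum_ia\,(T-T^*)^{(i)}M_i .
\end{gather*}
By \eqref{eq:kill}, the first two sums are compact, and so is the third for a Kasparov cycle. By (a), $\widetilde T$ is $S_n$-invariant. For $g=(g_i)\in G^n$,
\[
a(g(\widetilde T)-\widetilde T)
=\sum_ia\,g_i(T)^{(i)}\big(g(M_i)-M_i\big)+\sum_ia\,\big(g_i(T)-T\big)^{(i)}M_i .
\]
Every term lies in $C(G^n,\K)$, by \eqref{eq:cycle}, (d) and \eqref{eq:kill}. This proves \eqref{eq:cycle}.

For a Lafforgue cycle, $\|\pi(g_1)\otimes\dots\otimes\pi(g_n)\|\le e^{\sum_i\ell(g_i)}$. Permutations act by unitaries over $\C$, and also over the diagonal of $[0,1]^n$. This gives the last assertion.
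\end{proof}

\begin{proposition}\label{prop:power}
Taking powers defines maps of sets
\begin{align*}
\Phi_n&\colon KK_G(A,B)\to KK_{W_n}(A^{\otimes n},B^{\otimes n}),\\
\Phi_n&\colon KK_{G,\ell}(\C,\C)\to KK_{W_n,\ell_n}(\C,\C),
\end{align*}
which send $1$ to $1$ and commute with the forgetful maps. For equivariant $*$-homomorphisms $e\colon A'\to A$ and $f\colon B\to B'$,
\begin{equation}\label{eq:natural}
\Phi_n(f\circ x\circ e)=f^{\otimes n}\circ\Phi_n(x)\circ e^{\otimes n}.
\end{equation}
\end{proposition}

\begin{proof}
A partition for $(E,T,h)$ remains one after pulling back along $e$. It is also a partition for $(E\otimes_fB',T\otimes1,h\otimes1)$. Indeed, $h\otimes1$ is compact with dense range, hence strictly positive, and pushing forward along $f^{\otimes n}$ preserves compact operators, the group action and the functional calculus. In both cases the new power is the pull-back or push-forward of the old one. This will give \eqref{eq:natural} once $\Phi_n$ is well defined.

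Apply this observation to the two evaluations $B[0,1]\to B$. It shows that a power of a homotopy, restricted to the diagonal of $[0,1]^n$, is a homotopy between powers of its two ends, formed with the two end values of $h$.

It remains to compare different powers of one cycle. For fixed $h$ the partitions form a convex set, and a segment of partitions gives a norm-continuous path of operators \eqref{eq:power}, hence a homotopy. Given two choices $h_0$ and $h_1$, apply the previous paragraph to the constant homotopy $E[0,1]$ with the strictly positive element $s\mapsto(1-s)h_0+sh_1$. So $\Phi_n$ is well defined.

Finally, the power of $(A,0)$ is $(A^{\otimes n},0)$, and the construction is the same for both kinds of cycles.
\end{proof}

\begin{corollary}\label{cor:functor}
$\Phi_n\colon KK_G\to KK_{W_n}$ is a functor, and $\Phi_n(f)=f^{\otimes n}$ for every equivariant $*$-homomorphism $f$.
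\end{corollary}

\begin{proof}
The second claim is \eqref{eq:natural} with $x=1$. Consider the morphisms $y$ such that $\Phi_n(y\circ x)=\Phi_n(y)\circ\Phi_n(x)$ for all $x$. They are closed under composition and, by \eqref{eq:natural}, include the $*$-homomorphisms. If $y$ is inverse to a $*$-homomorphism $f$, then \eqref{eq:natural} shows that $\Phi_n(y)$ is inverse to $f^{\otimes n}$ and that $f^{\otimes n}\circ\Phi_n(y\circ x)=\Phi_n(x)$. So they include $y$ as well. By (M), they include all morphisms.
\end{proof}

\section{Dirac morphisms for wreath products}\label{sec:dirac}

We now show that $\Phi_n$ preserves the two properties that define a Dirac morphism.

\subsection{Powers of mapping cones}
For an equivariant $*$-homomorphism $f\colon A\to B$, we write the mapping cone as
\[
\cone(f)=\{(a,b)\in A\oplus C_0([0,\infty),B): b(0)=f(a)\}.
\]
For $S\subset\{1,\dots,n\}$, let $R_S=[0,\infty)^S$, regarded as a face of $[0,\infty)^n$, and let $\partial R_S=\bigcup_{S'\subsetneq S}R_{S'}$. We let $W_0$ be the trivial group and $A^{\otimes0}=\C$.

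\begin{lemma}\label{lem:cone}
There are $W_n$-$C^*$-algebras $Y_0,\dots,Y_n$ with $Y_0=A^{\otimes n}$ and $Y_n\cong\cone(f)^{\otimes n}$ such that, for $k\ge1$, $Y_k$ is isomorphic to the mapping cone of an equivariant $*$-homomorphism from $Y_{k-1}$ to
\[
Z_k=\Ind_{W_k\times W_{n-k}}^{W_n}\big(C_0(\partial R_{\{1,\dots,k\}})\otimes B^{\otimes k}\otimes A^{\otimes(n-k)}\big).
\]
\end{lemma}

\begin{proof}
Let $B_S$ be the $n$-fold tensor product with $B$ in the positions of $S$ and $A$ in the others, so that $Z_k=\bigoplus_{|S|=k}C_0(\partial R_S,B_S)$. For $S'\subset S$, let $f_{S,S'}\colon B_{S'}\to B_S$ apply $f$ in the positions of $S\smallsetminus S'$. Define
\[
Y_k=\Big\{(b_S)\in\bigoplus_{|S|\le k}C_0(R_S,B_S):\ b_S|_{R_{S'}}=f_{S,S'}\circ b_{S'}\text{ for }S'\subset S\Big\},
\]
with the natural action of $W_n$. Then $Y_0=A^{\otimes n}$. Applying the identity $\cone(f)\otimes Z=\cone(f\otimes\mathrm{id}_Z)$ in each position gives $Y_n\cong\cone(f)^{\otimes n}$.

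Let $b\in Y_{k-1}$ and $|S|=k$. The functions $f_{S,S'}\circ b_{S'}$ with $S'\subsetneq S$ agree on the overlaps $R_{S'}\cap R_{S''}=R_{S'\cap S''}$, so they glue to an element of $C_0(\partial R_S,B_S)$. This defines an equivariant $*$-homomorphism $\partial\colon Y_{k-1}\to Z_k$. An element of $Y_k$ is precisely an element $b\in Y_{k-1}$ together with a $C_0$-extension of each component of $\partial b$ from $\partial R_S$ to $R_S$. The homeomorphisms
\[
\partial R_S\times[0,\infty)\to R_S,\qquad\big((r_i)_{i\in S},t\big)\mapsto(r_i+t)_{i\in S},
\]
commute with permutations and are the identity at $t=0$. They therefore identify $Y_k$ equivariantly with $\cone(\partial)$.
\end{proof}

\begin{proposition}\label{prop:CI}
If $A\in\CI G$, then $A^{\otimes n}\in\CI{W_n}$.
\end{proposition}

\begin{proof}
Let $\mathcal C$ be the class of all $A$ such that $A^{\otimes n}\in\CI{W_n}$ for every $n$. It is closed under $KK_G$-equivalence by Corollary \ref{cor:functor}. It contains the compactly induced algebras, because $(\Ind_K^GB)^{\otimes n}\cong\Ind_{K^n\rtimes S_n}^{W_n}B^{\otimes n}$.

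Let $A_1,\dots,A_p\in\mathcal C$, let $n=n_1+\dots+n_p$ and $H=\prod_jW_{n_j}$, and let $Z$ be any $H$-$C^*$-algebra. Then
\begin{equation}\label{eq:young}
\Ind_H^{W_n}\big(Z\otimes A_1^{\otimes n_1}\otimes\dots\otimes A_p^{\otimes n_p}\big)\in\CI{W_n}.
\end{equation}
Indeed, $\Ind_H^{W_n}(Z\otimes P_1\otimes\dots\otimes P_p)$ is compactly induced if every $P_j$ is a compactly induced $W_{n_j}$-algebra. In each variable $P_j$, this construction preserves $KK$-equivalences, suspensions, direct sums and mapping cones. So it lies in $\CI{W_n}$ whenever $P_j\in\CI{W_{n_j}}$ for all $j$.

For $A\in\mathcal C$, the $n$-th power of its suspension is $C_0(\mathbb R^n)\otimes A^{\otimes n}$, which has the form \eqref{eq:young}. By the multinomial expansion, the $n$-th power of a countable direct sum of members of $\mathcal C$ is a countable direct sum of algebras \eqref{eq:young}. Finally, let $f\colon A\to B$ with $A,B\in\mathcal C$. The algebras $Y_0$ and $Z_k$ of Lemma \ref{lem:cone} have the form \eqref{eq:young}. By induction every $Y_k$ lies in $\CI{W_n}$, so $\cone(f)\in\mathcal C$. Hence $\mathcal C\supset\CI G$.
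\end{proof}

\subsection{Compact subgroups}

\begin{proposition}\label{prop:weak}
The functor $\Phi_n$ preserves weak equivalences.
\end{proposition}

\begin{proof}
By (M) and Corollary \ref{cor:functor}, it is enough to treat a weak equivalence $f$ that is a $*$-homomorphism. Let $K\le W_n$ be compact. The group $W_n$ acts on $\{1,\dots,n\}$ through $S_n$. For $w=((g_j),\sigma)$ put $c(w,i)=g_{\sigma i}$, so that
\[
c(ww',i)=c(w,w'i)\,c(w',i).
\]
In each $K$-orbit $O\subset\{1,\dots,n\}$, fix a point $o$. On its stabiliser $K_o$, the map $c(\cdot,o)$ is a continuous homomorphism, so its image $L_O\le G$ is a compact subgroup. For $i\in O$, choose $k_i\in K$ with $k_io=i$, and put $b_i=c(k_i,o)$. With $b=(b_i)\in G^n$, we get for $k\in K$ and $i\in O$
\[
c(b^{-1}kb,i)=b_{ki}^{-1}\,c(k,i)\,b_i=c(k_{ki}^{-1}\,k\,k_i,o)\in L_O .
\]
Thus $b^{-1}Kb$ is contained in $H=\prod_O\big(L_O\wr_O\Sym(O)\big)$.

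Now $f$ is invertible in $KK_{L_O}$. By Corollary \ref{cor:functor} for the group $L_O$, the map $f^{\otimes O}$ is invertible in $KK_{L_O\wr_O\Sym(O)}$. So the exterior product $f^{\otimes n}=\bigotimes_Of^{\otimes O}$ is invertible in $KK_H$. Restricting to $b^{-1}Kb$ and conjugating by $b$, we see that it is invertible in $KK_K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gamma}]
If $\Omega$ is empty, then $W$ is compact and $\gamma_W=1$. So let $\Omega=\{1,\dots,n\}$ with $n\ge1$. Write $\gamma_G=D\circ\eta$, where $D\colon P\to\C$ is a Dirac morphism and $\eta\circ D=1_P$. By Propositions \ref{prop:CI} and \ref{prop:weak}, $\Phi_n(D)\colon P^{\otimes n}\to\C$ is a Dirac morphism for $W_n$.

The action of $F$ on $\Omega$ gives a continuous homomorphism $\rho\colon W\to W_n$ with $\tilde\ell=\ell_n\circ\rho$. The pull-back functor $\rho^*$ preserves weak equivalences, since $\rho$ maps compact subgroups to compact subgroups. As $F$ is compact, $\rho$ is a proper map. So $\rho^*$ sends compactly induced algebras to proper algebras, and hence $\CI{W_n}$ into $\CI W$. Therefore $\rho^*\Phi_n(D)$ is a Dirac morphism for $W$. By functoriality, $\rho^*\Phi_n(\eta)$ is a left inverse of it. Thus $W$ has a gamma element, namely
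\[
\gamma_W=\rho^*\Phi_n(\gamma_G).
\]
If $\gamma_G=1$ in $KK_{G,\ell}(\C,\C)$, then $\Phi_n(\gamma_G)=1$ in $KK_{W_n,\ell_n}(\C,\C)$ by Proposition \ref{prop:power}. Pulling back along $\rho$ gives $\gamma_W=1$ in $KK_{W,\tilde\ell}(\C,\C)$.
\end{proof}

\section{Relatively hyperbolic groups}\label{sec:rel}

In this section, which follows \cite[\S\S4 and 6]{NP25}, all groups are countable and discrete. The BCC passes to subgroups \cite[Theorem 2.5]{CE01} and to increasing unions \cite[Theorem 10.4]{MN06}. It holds for $G$ if it holds for a quotient of $G$ and for the preimages of all finite subgroups of that quotient \cite[Theorem 3.1]{Oyo01}. Let $\mathcal W$ be the class of groups satisfying the BCC with finite wreath products.

\begin{lemma}\label{lem:perm}
The class $\mathcal W$ is closed under subgroups, increasing unions, extensions and countable free products.
\end{lemma}

\begin{proof}
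The first two claims follow from those for the BCC. Let $N\lhd G$ with $N,G/N\in\mathcal W$, and let $F$ be finite. The preimage in $G\wr F$ of a finite subgroup $F'\le(G/N)\wr F$ has $N^F$ as a normal subgroup, with quotient $F'$. By \cite{KK51} it embeds in $N^F\wr F'\le N\wr(F\times F')$, so it satisfies the BCC. Hence so does $G\wr F$, and $G\in\mathcal W$.

Countable free groups are increasing unions of hyperbolic groups, so they lie in $\mathcal W$ by Theorem \ref{thm:hyp}. The kernel of $G_1*G_2\to G_1\times G_2$ is free. Thus $\mathcal W$ is closed under finite free products and, by taking unions, under countable ones.
\end{proof}

\begin{theorem}\label{thm:rel}
Let $G$ be hyperbolic relative to residually finite subgroups $H_1,\dots,H_m\in\mathcal W$. Then $G\in\mathcal W$.
\end{theorem}

\begin{proof}
The Dehn filling theorem (\cite[Theorem 1.1]{Osi07}, \cite[Theorem 7.19]{DGO17}) gives a finite subset of $G\smallsetminus\{1\}$ with the following property. If subgroups $N_i\lhd H_i$ avoid this subset, then the normal closure $N$ of $\bigcup_iN_i$ is a free product of conjugates of the $N_i$, and $G/N$ is hyperbolic relative to the groups $H_i/N_i$. By residual finiteness we may take each $N_i$ of finite index in $H_i$. Then $G/N$ is hyperbolic, so it lies in $\mathcal W$ by Theorem \ref{thm:hyp}. Lemma \ref{lem:perm} gives $N\in\mathcal W$, and then $G\in\mathcal W$.
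\end{proof}

\end{document}
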